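# A short proof of asymptotic normality for linear forms of eigenvectors with small eigengaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agterberg (2023) proved a Berry–Esseen bound for linear forms of an eigenvector of a low-rank matrix observed in Gaussian noise, together with a central limit theorem for the debiased form. The eigengap may be far smaller than the norm of the noise. We give a short proof of both assertions from textbook facts. It also improves the error bound, gives a rate for the debiased form, and removes the logarithms from the conditions for normality. The same two lemmas prove the companion theorem for principal component analysis.

## 1. Results

Let $M=S+N$, where $S=\sum_{k\le r}\lambda_ku_ku_k^\top$ is an $n\times n$ symmetric matrix of rank $r$ with orthonormal eigenvectors $u_k$. The noise $N$ is a GOE matrix, with variance $\sigma^2$ off the diagonal and $2\sigma^2$ on it. Fix a simple eigenvalue $\lambda_j$ and put
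$$\Delta=\min_{k\le r,\ k\ne j}|\lambda_j-\lambda_k|,\qquad \lambda_{\min}=\min_{k\le r}|\lambda_k|,$$
with $\Delta=|\lambda_1|$ if $r=1$.

Let $(\hat\lambda_j,\hat u_j)$ be the corresponding eigenpair of $M$, with $u_j^\top\hat u_j\ge0$. "Corresponding" means that $\hat\lambda_j$ and $\lambda_j$ have the same position in the decreasing lists of all eigenvalues of $M$ and $S$. Section 5 treats ordering by magnitude. Let $\hat\lambda_{r+1},\dots,\hat\lambda_n$ be the $n-r$ eigenvalues of $M$ of smallest magnitude.

Fix a unit vector $a\ne\pm u_j$. Write $a_k=a^\top u_k$, let $a_\perp$ be the component of $a$ in $\ker S$, and set
$$T=a^\top\hat u_j-a_j\,u_j^\top\hat u_j,\qquad 
s^2=\sum_{k\le r,\ k\ne j}\frac{\sigma^2a_k^2}{(\lambda_j-\lambda_k)^2}+\frac{\sigma^2\|a_\perp\|^2}{\lambda_j^2},$$
$$T^{\rm db}=\sqrt{1+b}\;a^\top\hat u_j-a_j,\qquad b=\sum_{k>r}\frac{\sigma^2}{(\hat\lambda_j-\hat\lambda_k)^2}.$$
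Let $D(X)=\sup_w|\mathbb P(X\le w)-\Phi(w)|$ be the Kolmogorov distance from the standard normal law. Constants in $\lesssim$ and $O(\cdot)$ are absolute, and $C_0$ and $c_0$ denote a large and a small absolute constant.

The best previous result in this regime that we know of is the main theorem of [1].

**Theorem A** (Agterberg [1, Theorem 2.1]). *Suppose that $\lambda_{\min}\ge C_0\sigma\sqrt{rn}$, $\Delta\ge C_0\sigma r\log n$ and $r\le c_0n/\log^2n$. Then*
$$D(T/s)\lesssim \frac{\sigma r\sqrt{n\log n}}{\lambda_{\min}}+\frac{\sigma r^{3/2}\log n}{\Delta}+n^{-9}.$$
*If the right side tends to zero and $|a_j|\big(\sigma^2\sqrt{n\log n}/\lambda_j^2+\sigma^2r\log n/\Delta^2\big)=o(s)$, then $D(T^{\rm db}/s)\to0$.*

We prove the following stronger statement.

**Theorem 1.** *Let $r\le n/2$ and $1\le t\le 9n$, and put*
$$\varepsilon=\frac{\sigma\sqrt{n(r+t)}}{|\lambda_j|}+\frac{\sigma(r+t)}{\Delta}.$$

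*(i) We have $D(T/s)\lesssim\varepsilon+e^{-t}$.*

*(ii) If $\lambda_{\min}\ge C_0\sigma\sqrt n$, then*
$$D(T^{\rm db}/s)\lesssim\varepsilon+e^{-t}+\frac{|a_j|}{s}\left(\frac{\sigma^2\sqrt{nt}}{\lambda_j^2}+\frac{\sigma^2(r+t)}{\Delta^2}\right).$$

Taking $t=9\log n$ gives Theorem A, since then $r+t\lesssim r\log n$. Letting $t\to\infty$ slowly shows that $T/s$ is asymptotically normal as soon as
$$|\lambda_j|/\sigma\gg\sqrt{rn}\qquad\text{and}\qquad\Delta/\sigma\gg r.$$
For this, Theorem A needs $\lambda_{\min}/\sigma\gg r\sqrt{n\log n}$ and $\Delta/\sigma\gg r^{3/2}\log n$.

**Earlier work.** Linear forms of eigenvectors were studied under larger gaps in [2, 3], and for asymmetric noise in [4]. Li, Cai, Poor and Chen [5] introduced the correction $b$ and proved error bounds for small gaps.

The only proof of Theorem A that we know is the one in [1]. It splits the remainder into seven terms and bounds them using three auxiliary probabilistic lemmas. It also imports three results from the proofs in [5]: the location of $\hat\lambda_j$, the size of $u_j^\top\hat u_j$, and a uniform resolvent estimate. We use none of these.

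**What is new.** The proof rests on three observations.

1. The signal part of $\hat u_j$ is *exactly* the $j$-th eigenvector of an $r\times r$ matrix $\Lambda+E$ with $\|E\|\lesssim\sigma\sqrt{r+t}$. The law of inertia supplies the index $j$. The eigenvalue bias is a multiple of the identity and drops out, so one line of first-order perturbation theory handles all signal directions.
2. In $\ker S$, the *remainder* after the Gaussian term has a rotation-invariant law. A crude bound on its norm therefore suffices.
3. The dependence of $\hat\lambda_j$ on the noise is removed by summing a geometric series.

The ingredients have precedents. Reduction to the signal block is standard for spiked models [6, 7]. The near-scalar form of the Schur correction is central to [5] and [1]. Dinh, Le and Ho [8] recently used this reduction for sample covariance matrices with bounded $r$, identifying the leading eigenvector as in observation 1, to study $\ell_2$ losses and eigenvalue gaps. Rotation invariance of the noise part of the eigenvector itself is used in [5, 6], and Neumann series are used in [9].

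Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 proves the PCA version, [1, Theorem 3.1]. We do not revisit the variance estimation or the lower bounds in [1].

## 2. Two lemmas

Let $t\ge1$ and $d=r+t$. Call an event *likely* if its probability is $1-O(e^{-t})$. We use the following standard facts; for (F1)–(F3) see [10].

* **(F1)** A $k\times k$ GOE matrix with $\sigma=1$ has norm $O(\sqrt{k+t})$ on a likely event.
* **(F2)** If $w\in\mathbb R^m$ has a rotation-invariant law and $a$ is fixed, then $|a^\top w|\lesssim\sqrt{t/m}\,\|a\|\|w\|$ on a likely event.
* **(F3)** If $G$ is a standard Gaussian matrix with $r$ columns and $Q$ is fixed and symmetric, then with probability at least $1-2e^{-t}$,
$$\|G^\top QG-(\operatorname{tr}Q)I\|\lesssim\|Q\|_F\sqrt{r+t}+\|Q\|(r+t).$$
This is the Hanson–Wright inequality with a union bound over a $1/4$-net of the sphere of size at most $9^r$.
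* **(F4)** $D(X)\le D(X_0)+\eta+\mathbb P(|X-X_0|>\eta)$ for all $\eta>0$, because $\Phi$ is 1-Lipschitz.
* **(F5)** Let $W$ be an $m\times m$ principal submatrix of a symmetric matrix $M$ of size $m+r$. Let $\mu_1,\dots,\mu_m$ be any $m$ of the eigenvalues of $M$. If an interval $J$ contains them and the spectrum of $W$, then for $f\in C^1(J)$,
$$\Big|\sum_kf(\mu_k)-\operatorname{tr}f(W)\Big|\le r\int_J|f'|.$$
Indeed, by Cauchy interlacing the two counting functions differ by at most $r$, and one integrates by parts.

### Concentration for all spectral parameters at once

**Lemma 2.** *Let $G$ be standard Gaussian with $r$ columns, and let $P,V$ be commuting symmetric matrices independent of $G$. Put*
$$\rho(P)=\|P\|_F+\sqrt d\,\|P\|,\qquad Q=P(z-V)^{-i},\qquad F=G^\top QG-(\operatorname{tr}Q)I.$$
*On a likely event, for $i=1,2$, all $z>0$ with $z\ge2\|V\|$, and all $\theta$ with $\|\theta-e_j\|\le d^{-1/2}$,*
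$$\|F\|\lesssim\rho(P)\sqrt d/z^i,\qquad|\theta^\top F\theta|\lesssim\rho(P)\sqrt t/z^i.$$

*Proof.* Condition on $P,V$ and let $F_k=G^\top PV^kG-\operatorname{tr}(PV^k)I$. Apply (F3) with $t+k$ in place of $t$, both to $G$ and to its $j$-th column. Outside an event of probability at most $4\sum_{k\ge0}e^{-t-k}$, for all $k\ge0$,
$$\|F_k\|\lesssim(k+1)\|V\|^k\rho(P)\sqrt d,\qquad|(F_k)_{jj}|\lesssim(k+1)\|V\|^k\rho(P)\sqrt t.$$
Summing the series $F=z^{-i}\sum_{k\ge0}(k+1)^{i-1}z^{-k}F_k$ gives the claimed bounds for $\|F\|$ and for $\theta=e_j$. For general $\theta$, use $|\theta^\top F\theta-F_{jj}|\le3d^{-1/2}\|F\|$. ∎

### Linearization

Consider a symmetric matrix with diagonal blocks of sizes $r$ and $m$:
$$M=\begin{pmatrix}\Lambda&0\\0&0\end{pmatrix}+N,\qquad N=\begin{pmatrix}A&B^\top\\B&W\end{pmatrix},\qquad\Lambda=\operatorname{diag}(\lambda_1\ge\dots\ge\lambda_r).$$
Suppose $\lambda:=\lambda_j>0$ is simple, with gap $\Delta$. Let $z$ be the $j$-th largest eigenvalue of $M$, and let $(x,y)$ be a unit eigenvector for it with $x_j\ge0$. Put $x^\circ=x-x_je_j$.

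For $a=(a_\parallel,a_\perp)$, define $v\in\mathbb R^r$ by $v_j=0$ and $v_k=a_k/(\lambda-\lambda_k)$ for $k\ne j$. We compare
$$T=a_\parallel^\top x^\circ+a_\perp^\top y\qquad\text{with}\qquad T_0=v^\top Ae_j+a_\perp^\top Be_j/\lambda .$$

Suppose $\|N\|\le\lambda/4$. Weyl's inequality gives $|z-\lambda|\le\|N\|$, so $z\ge3\lambda/4\ge2\|W\|$. Hence $R=(z-W)^{-1}$ is positive definite, with $\|R\|\le2/\lambda$ and $\|R-I/\lambda\|\le4\|N\|/\lambda^2$. The eigenvector equation becomes
$$y=RBx,\qquad Hx=zx,\qquad\text{where }H=\Lambda+A+B^\top RB.\tag{1}$$

**Lemma 3** (deterministic). *Suppose that $\|N\|\le\lambda/4$ and $H=\alpha I+\beta(\Lambda+E)$ with $\alpha\in\mathbb R$ and $\beta>0$. Put $\delta=\|E\|/\Delta+\|N\|/\lambda$. Then*
$$\|x^\circ\|\le2\|E\|/\Delta,\qquad\|x-e_j\|\lesssim\delta,\tag{2}$$
$$|a_\parallel^\top x^\circ-v^\top Ee_j|\lesssim\delta\|E\|\|v\|,\qquad\|y-Be_j/\lambda\|\lesssim\delta\|B\|/\lambda.\tag{3}$$

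*Proof.* By block elimination, $M-z$ is congruent to $\operatorname{diag}(H-z,\,W-z)$, and $W-z$ is negative definite. By Sylvester's law of inertia, $H-z$ and $M-z$ have the same numbers of positive and of zero eigenvalues. So $z$ is the $j$-th largest eigenvalue of $H$.

Thus $(\Lambda+E)x=\mu x$, where $\mu=(z-\alpha)/\beta$ is the $j$-th largest eigenvalue of $\Lambda+E$. By Weyl's inequality, $|\mu-\lambda|\le\|E\|$. With $E'=E+(\lambda-\mu)I$ we obtain
$$(\lambda-\Lambda)x=E'x,\qquad\|E'\|\le2\|E\|.\tag{4}$$
Taking norms bounds $x^\circ$. Also $\|y\|\le2\|N\|/\lambda$ by (1), and $1-x_j\le1-x_j^2\le\|x^\circ\|+\|y\|$. This proves (2).

Taking the inner product of (4) with $v$, and using $v_j=0$, gives
$$a_\parallel^\top x^\circ=v^\top Ee_j+v^\top E'(x-e_j).$$
Finally, $y-Be_j/\lambda=(R-I/\lambda)Bx+B(x-e_j)/\lambda$. These two identities prove (3). ∎

In both of our models, the law of $M$ is invariant under conjugation by $\operatorname{diag}(I_r,O)$ for every orthogonal $O$. Almost surely $z$ is simple and $x_j\ne0$, since the law of the data is equivalent to that of pure noise. Conjugation therefore sends $(y,B)$ to $(Oy,OB)$, so $y-Be_j/\lambda$ has a rotation-invariant law. By (F2) and (3), on a likely event the hypotheses of Lemma 3 imply
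$$|T-T_0|\lesssim\big(\|E-A\|+\delta\|E\|\big)\|v\|+\delta\sqrt{t/m}\,\|B\|\,\frac{\|a_\perp\|}{\lambda}.\tag{5}$$

## 3. Proof of Theorem 1

Rescale so that $\sigma=1$. Replacing $M$ by $-M$ if necessary, assume $\lambda=\lambda_j>0$. By orthogonal invariance of the GOE we may work in an eigenbasis of $S$, indexed as in Section 2. Then $A$ and $W$ are GOE matrices, $B$ is standard Gaussian, the three are independent, and $m=n-r\ge n/2$. We may assume that $\varepsilon$ is below a small absolute constant, since $D\le1$.

**Part (i).** We have $s^2=\|v\|^2+\|a_\perp\|^2/\lambda^2$ and $v_j=0$, so $T_0/s$ is exactly standard normal.

By (F1), on a likely event $\|A\|\lesssim\sqrt d$ and $\|N\|\lesssim\sqrt n$. In particular $\|N\|\le\lambda/4$. Apply Lemma 2 with $(G,P,V)=(B,I,W)$, for which $\rho(P)\lesssim\sqrt n$. It gives
$$H=(\operatorname{tr}R)I+\Lambda+E,\qquad\|E-A\|\lesssim\sqrt{nd}/\lambda\le\varepsilon.$$
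Hence $\|E\|\lesssim\sqrt d$ and $\sqrt d\,\delta\lesssim\varepsilon$. Now (5) gives $|T-T_0|\lesssim\varepsilon s$, and (F4) proves (i).

**Part (ii).** By (2), $\|x-e_j\|\le d^{-1/2}$. So Lemma 2 with $i=2$ and $\theta=x$ gives
$$\|y\|^2=x^\top B^\top R^2Bx=\|x\|^2\operatorname{tr}R^2+O(\sqrt{nt}/\lambda^2).$$
By Weyl's inequality, $\hat\lambda_{r+1},\dots,\hat\lambda_n$ lie in $J=[-\|N\|,\|N\|]$, so $b\lesssim n/\lambda^2$. Apply (F5) with $f(\eta)=(z-\eta)^{-2}$. Since $r\le\sqrt{nd}\le\lambda$,
$$|b-\operatorname{tr}R^2|\lesssim r\sqrt n/\lambda^3\le\sqrt n/\lambda^2.$$
Combining these estimates with $\|x^\circ\|^2\lesssim d/\Delta^2$,
$$1=\|x\|^2+\|y\|^2=(1+b)x_j^2+O\big(\sqrt{nt}/\lambda^2+d/\Delta^2\big).\tag{6}$$
Now write
$$T^{\rm db}=T+(\sqrt{1+b}-1)\,T+a_j\big(\sqrt{1+b}\,x_j-1\big).\tag{7}$$
On a likely event $|T|\lesssim s\sqrt t$, so the middle term is $O(bs\sqrt t)=O(\varepsilon s)$. Since $x_j\ge0$, the last term is at most $|a_j|\,|(1+b)x_j^2-1|$ in absolute value, which (6) bounds. Part (i) and (F4) finish the proof. ∎

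## 4. Principal component analysis

Let $X$ be a $p\times n$ matrix, $n\ge3$, with independent $\mathcal N(0,\Sigma)$ columns. Here $\Sigma=I+\sum_{k\le r}\lambda_ku_ku_k^\top$ with $\lambda_1\ge\dots\ge\lambda_r>0$; we have scaled the noise variance to one. Let $(\hat\lambda_k,\hat u_k)$ be the eigenpairs of $XX^\top/n$ in decreasing order, with $\hat\lambda_k=0$ for $k>p$. Suppose $\lambda=\lambda_j$ is simple, and put
$$\ell_k=\lambda_k+1,\qquad\kappa=\lambda_1/\lambda_r,\qquad t=\log(n\vee p),\qquad\zeta=\hat\lambda_j.$$
Let $c=0$ if $p\le n$, and $c=p/n$ if $p>n$. Define $T$ and $T^{\rm db}$ as before, but with
$$s^2=\frac{\ell_j}{n}\Big(\sum_{k\le r,\ k\ne j}\frac{\ell_ka_k^2}{(\lambda-\lambda_k)^2}+\frac{\|a_\perp\|^2}{\lambda^2}\Big),\qquad b=\frac c{\zeta-c}+\frac{\zeta^2}{\zeta-c}\,\frac{\Gamma_2}{\Gamma_1},$$
$$\Gamma_1=n+\sum_{r<k\le n}\frac{\hat\lambda_k}{\zeta-\hat\lambda_k},\qquad\Gamma_2=\sum_{r<k\le n}\frac{\hat\lambda_k-c}{(\zeta-\hat\lambda_k)^2}.$$
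These are the variance and the correction of [1]. The error term there is
$${\sf Err}=\kappa^{3/2}rt^3\left(\frac{p/n+\sqrt{p/n}+\sqrt{t/n}}{\lambda}+\sqrt{\frac p{n\lambda}}\right)+\frac{\kappa r^{3/2}t^{5/2}}{\sqrt n}\left(\frac{\ell_1}{\Delta}+\kappa\right).$$

**Theorem 4.** *We have $D(T/s)\lesssim{\sf Err}$. Moreover, $D(T^{\rm db}/s)\to0$ if ${\sf Err}\to0$ and*
$$|a_j|\left(\frac{\ell_1^2(r+t)}{n\Delta^2}+\frac{\ell_j\sqrt{(p+t)t}}{n\lambda^2}\right)=o(s).\tag{8}$$

This contains [1, Theorem 3.1], whose hypotheses imply (8). That theorem has $rt$ in place of $r+t$. In place of our second term it has a quantity at least $\ell_j\sqrt p\,t^2/(n\lambda^2)$ if $p\le n$, and $\kappa\sqrt{prt}/(n\lambda)$ if $p>n$. In the latter case $t\le p$, and ${\sf Err}\to0$ forces $\ell_j\lesssim\lambda$.

*Proof.* We may assume that ${\sf Err}$ is below a small constant. Then $d/n$ is small and $r(1+1/\lambda)\lesssim\sqrt n$. Put
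$$q=\frac{p+t}n,\qquad\omega=q+\sqrt q,\qquad\tau=\ell_1\sqrt{\frac dn},\qquad\delta_0=\frac\tau\Delta+\kappa\sqrt{\frac dn}+\sqrt{\frac{\kappa q}\lambda}+\frac\omega\lambda.$$
Since $d\le2rt$ and $q\le2tp/n$, comparing terms gives $\kappa\sqrt{td}\,\delta_0\lesssim{\sf Err}$. All estimates below hold on a likely event.

**Step 1: the blocks.** Let $L=\Lambda+I$ and $m=p-r$. If $m=0$, the terms involving $B$ and $W$ are absent. In an eigenbasis of $\Sigma$, the two row blocks of $X$ are $L^{1/2}G^\top$ and $Z$, where $G$ ($n\times r$) and $Z$ ($m\times n$) are independent standard Gaussian matrices. So $M=XX^\top/n-I$ has the form of Section 2, with $z=\zeta-1$ and
$$A=L^{1/2}(G^\top G/n-I)L^{1/2},\qquad B=ZGL^{1/2}/n,\qquad W=ZZ^\top/n-I.$$
Fact (F3) with $Q=I$ gives
$$\|A\|\lesssim\tau,\qquad\|W\|\lesssim\omega,\qquad\|B\|\lesssim\sqrt{\ell_1(m+d)/n}=\sqrt{\ell_1q}.$$
For $B$, note that $ZG(G^\top G)^{-1/2}$ is an $m\times r$ standard Gaussian matrix. Since $\ell_1\le\kappa\lambda+1$ and $d/n\le q$, we get $\|N\|/\lambda\lesssim\delta_0$.

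Let $K=Z^\top Z/n$. Then $\zeta-K\succeq\lambda/2$, and
$$B^\top R^iB=\tfrac1nL^{1/2}G^\top K(\zeta-K)^{-i}GL^{1/2}.\tag{9}$$
To apply Lemma 2, choose $V$ as follows.

* If $p\le n$, let $V=K-\Pi$, where $\Pi$ projects onto the range of $K$. Here $\|K\|\lesssim1$ and $\operatorname{rank}K\le p$.
* If $p>n$, let $V=K-I$. Here $\|K-c\|\lesssim\sqrt q$, by (F3) applied to $Z$.

In both cases $P(\zeta-K)^{-i}=P(z-V)^{-i}$ for $P\in\{K,K-c\}$, and
$$\|V\|\lesssim\omega,\qquad\rho(K)\lesssim\sqrt n\,\omega,\qquad\rho(K-c)\lesssim\sqrt{nq}.$$
In particular $z\ge2\|V\|$.

**Step 2: normal approximation.** By (9) and Lemma 2, $B^\top RB=\gamma L+F$ with $\|F\|\lesssim\tau\omega/\lambda$ and
$$0\le\gamma=\tfrac1n\operatorname{tr}K(\zeta-K)^{-1}\lesssim\frac{\|K\|_F}{\sqrt n\,\lambda}\lesssim\frac\omega\lambda.$$
Thus $H=\gamma I+(1+\gamma)(\Lambda+E)$ with $E=(A+F)/(1+\gamma)$. It follows that $\|E-A\|\lesssim\tau\delta_0$, $\|E\|\lesssim\tau$ and $\delta\lesssim\delta_0$. By (5) and $\ell_1/\ell_r\le\kappa$,
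$$|T-T_0|\lesssim\delta_0\Big(\tau\|v\|+\sqrt{\ell_1td/n}\,\|a_\perp\|/\lambda\Big)\lesssim\kappa\sqrt{td}\,\delta_0\,s\lesssim{\sf Err}\cdot s.$$
Next,
$$T_0=\frac{\sqrt{\ell_j}}n\,\big\langle Ge_j,\ GL^{1/2}v+Z^\top a_\perp/\lambda\big\rangle.$$
The two vectors are independent because $v_j=0$. So $\sqrt n\,T_0/s$ is a sum of $n$ independent products of two independent standard normal variables. The Berry–Esseen theorem gives $D(T_0/s)\lesssim n^{-1/2}$, and (F4) proves the first claim.

**Step 3: an exact formula resembling $b$.** Since $c\le q$ and $q/\lambda$ is small, $2c\le\zeta\lesssim\ell_j$. Put
$$f(\eta)=\frac\zeta{\zeta-\eta}=1+\frac\eta{\zeta-\eta},\qquad\varphi(\eta)=\frac{\eta-c}{(\zeta-\eta)^2},\qquad h=\frac{GL^{1/2}x}{\sqrt n}.$$
By (1) and (9), $\zeta\|x\|^2=x^\top(H+I)x=h^\top f(K)h$ and $\|y\|^2=h^\top K(\zeta-K)^{-2}h$. The identity $(\zeta-c)\eta/(\zeta-\eta)^2=cf(\eta)/\zeta+\zeta\varphi(\eta)$ then gives
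$$\frac{\|y\|^2}{\|x\|^2}=\frac c{\zeta-c}+\frac{\zeta^2}{\zeta-c}\,\frac{h^\top\varphi(K)h}{h^\top f(K)h}.\tag{10}$$
The vector $\theta=L^{1/2}x/\sqrt{\ell_j}$ satisfies $\|\theta-e_j\|\le\sqrt\kappa\,\|x-e_j\|\le\frac12d^{-1/2}$. In (10) we may replace $h$ by its multiple $g=G\theta/\|\theta\|$. Lemma 2 for the pairs $(K-c,V)$, $(K,V)$ and $(I,0)$ gives
$$g^\top\varphi(K)g=\operatorname{tr}\varphi(K)+O(\sqrt{nqt}/\lambda^2),\qquad g^\top f(K)g=\operatorname{tr}f(K)+O(\sqrt{nt}).\tag{11}$$

**Step 4: the traces in (11) may be replaced by $\Gamma_2$ and $\Gamma_1$.** Let $\eta_1\ge\dots\ge\eta_n$ be the eigenvalues of $K$. Since $X^\top X/n=K+GLG^\top/n$, we have $\eta_k\le\hat\lambda_k\le\eta_{k-r}$ for $r<k\le n$. So for any increasing $\psi$ on $[0,\zeta)$,
$$\Big|\sum_{r<k\le n}\psi(\hat\lambda_k)-\operatorname{tr}\psi(K)\Big|\le r\|\psi(K)\|.$$
Taking $\psi=f-1$ gives $|\Gamma_1-\operatorname{tr}f(K)|\lesssim r(1+\omega)/\lambda\lesssim\sqrt n$.

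If $p>n$, take $\psi=\varphi$, which is increasing because $\zeta\ge2c$. This gives $|\Gamma_2-\operatorname{tr}\varphi(K)|\lesssim r\sqrt q/\lambda^2\lesssim\sqrt{nq}/\lambda^2$.

If $p\le n$, then $\varphi(0)=0$, so $\operatorname{tr}\varphi(K)=\operatorname{tr}\varphi(W+I)$. The spectrum of $W+I$ and the numbers $\hat\lambda_{r+1},\dots,\hat\lambda_p$ lie within $O(\sqrt q)$ of $1$. For the lower bound on $\hat\lambda_p$, use $\Sigma\succeq I$ and (F3) for the whitened data. On this interval $|\varphi'|\lesssim(1+1/\lambda)/\lambda^2$. So (F5) and $r(1+1/\lambda)\lesssim\sqrt n$ give the same bound $O(\sqrt{nq}/\lambda^2)$.

**Step 5: conclusion.** We have $\Gamma_1\ge n$. Since $|\operatorname{tr}\varphi(K)|\lesssim\sqrt n\,\|K-c\|_F/\lambda^2$, we also have $|\Gamma_2|\lesssim n\sqrt q/\lambda^2$. By (11) and Step 4, the last ratio in (10) is $\Gamma_2/\Gamma_1+O(\sqrt{qt/n}/\lambda^2)$. Hence
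$$\frac{\|y\|^2}{\|x\|^2}=b+O(\xi),\qquad\xi=\frac{\ell_j\sqrt{(p+t)t}}{n\lambda^2}\le\frac{\ell_jq}{\lambda^2}\lesssim\delta_0^2.$$
As $\|y\|\lesssim\delta_0$, this gives $|b|\lesssim\delta_0^2$. As in (6), it also gives $(1+b)x_j^2=1+O(\xi+\tau^2/\Delta^2)$. If ${\sf Err}\to0$ and (8) holds, then (7) shows that $(T^{\rm db}-T)/s\to0$ in probability. The second claim follows. ∎

## 5. Ordering by magnitude

In the denoising model, [1] labels eigenvalues by magnitude. When $\lambda_j$ and some $\lambda_k$ nearly cancel, that labelling can select the wrong eigenvector, and Theorem A must be read with the convention of Section 1.

For example, take $\sigma=1$, $S=\operatorname{diag}(n^2,-n^2+1/n,0,\dots,0)$, $j=1$ and $a=u_2$. The eigenvalue of $M$ of largest magnitude is negative with probability tending to $1/2$. Its eigenvector then gives $|T|\approx1$, although $s\to0$.

Apart from such near cancellations, the conventions agree.

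**Proposition 5.** *Theorem 1 also holds for labelling by magnitude, provided that $|\lambda_j+\lambda_k|\ge C_0\sigma\sqrt{r+t}$ for every $\lambda_k$ of sign opposite to $\lambda_j$.*

*Proof.* Work in the setting of Section 3. Since $\varepsilon$ is small, the separation holds for all $k\le r$. It suffices to show that, on a likely event, $M$ has exactly $\#\{k:\lambda_k<-\lambda\}$ eigenvalues in $(-\infty,-z]$. By inertia, we must count the nonpositive eigenvalues of
$$H'=\Lambda+z+A-B^\top(z+W)^{-1}B.$$

Let $w_1\ge\dots\ge w_m$ be the eigenvalues of $W$. Each $w_k+w_{m+1-k}$ has mean zero by symmetry, and is an $O(1)$-Lipschitz function of the Gaussian entries. By Gaussian concentration it has sub-Gaussian norm $O(1)$. So on a likely event,
$$|\operatorname{tr}R-\operatorname{tr}(z+W)^{-1}|\lesssim\lambda^{-2}\sum_k|w_k+w_{m+1-k}|\lesssim n\sqrt t/\lambda^2\le\sqrt d.$$
The proof of Lemma 3 gave $z-\operatorname{tr}R=\lambda+O(\sqrt d)$. Lemma 2 with $V=-W$ now yields $\|H'-(\Lambda+\lambda I)\|\lesssim\sqrt d$, and Weyl's inequality gives the count. ∎
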